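\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Seneta--Heyde scaling: a short proof]{A short proof of the Seneta--Heyde scaling for a stable branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a branching random walk in the boundary case whose associated random walk is attracted to a spectrally positive $\alpha$-stable law, $1<\alpha<2$. He, Liu and Zhang showed that $n^{1/\alpha}W_n$, where $W_n$ is the additive martingale, converges in probability to a multiple of the limit $D_\infty$ of the derivative martingale. We deduce this from the convergence of the derivative martingale by a termwise comparison, with no spinal decomposition and no $L\log L$ estimate. We also give short proofs that $D_\infty$ is positive and that the convergence is not almost sure.
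\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a point process on the real line. One particle sits at the origin at time $0$. At each step, every particle is replaced by children whose displacements from it form an independent copy of $\Theta$. We write $V(x)$ for the position of the particle $x$, $|x|$ for its generation, and $\F_n$ for the $\sigma$-algebra generated by the process up to generation $n$. The branching random walk $(V(x))$ is always taken in the boundary case:
\begin{equation}\label{bc}
\E\Big(\sum_{|x|=1}1\Big)>1,\qquad \E\Big(\sum_{|x|=1}e^{-V(x)}\Big)=1,\qquad \E\Big(\sum_{|x|=1}V(x)e^{-V(x)}\Big)=0.
\end{equation}
The \emph{additive martingale} and the \emph{derivative martingale} are
\[
W_n:=\sum_{|x|=n}e^{-V(x)},\qquad D_n:=\sum_{|x|=n}V(x)e^{-V(x)}.
\]

The first of these tends to $0$ (Biggins \cite{Bi}, Lyons \cite{Ly}), and the Seneta--Heyde problem is to find its rate of decay. The name comes from the work of Seneta \cite{Se} and Heyde \cite{He} on Galton--Watson processes. For branching random walks, see Biggins and Kyprianou \cite{BK97} and, in the boundary case, Hu and Shi \cite{HS}. Put
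\[
X:=\sum_{|x|=1}e^{-V(x)},\qquad \widetilde X:=\sum_{|x|=1}V(x)_+e^{-V(x)},\qquad \P^*:=\P(\,\cdot\mid\text{non-extinction}).
\]
When $\sigma^2:=\E\big(\sum_{|x|=1}V(x)^2e^{-V(x)}\big)$ is finite, the answer is as follows.

\medskip
\noindent{\bf Theorem A} (Biggins and Kyprianou \cite{BK04}, A\"id\'ekon \cite{Ai}, Chen \cite{Ch}). If $\sigma^2<\infty$, then $D_n$ has an almost sure limit $D_\infty\ge0$. This limit is $\P^*$-a.s.\ positive exactly when $\E(X\log_+^2X+\widetilde X\log_+\widetilde X)<\infty$.

\medskip
\noindent{\bf Theorem B} (A\"id\'ekon and Shi \cite{AS}). If $\sigma^2$ and the last expectation are finite, then $n^{1/2}W_n\to(2/\pi\sigma^2)^{1/2}D_\infty$ in $\P^*$-probability.

\medskip
He, Liu and Zhang \cite{HLZ} extended the scaling to infinite variance. Their hypotheses are that, for some $\alpha\in(1,2)$ and $c>0$,
\begin{align}
&\E\Big(\sum_{|x|=1}\one_{\{V(x)\le -y\}}e^{-V(x)}\Big)=o(y^{-\alpha}),\qquad y\to\infty,\label{left}\\
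&\E\Big(\sum_{|x|=1}\one_{\{V(x)\ge y\}}e^{-V(x)}\Big)\sim cy^{-\alpha},\qquad y\to\infty,\label{right}\\
&\E\big(X(\log_+X)^\alpha+\widetilde X(\log_+\widetilde X)^{\alpha-1}\big)<\infty.\label{llogl}
\end{align}
For the scaling itself we need only \eqref{right} and
\begin{equation}\label{mom}
\E\Big(\sum_{|x|=1}(V(x)_-)^\alpha e^{-V(x)}\Big)<\infty.
\end{equation}
Since $V(x)_-\le\log_+X$ for $|x|=1$, condition \eqref{llogl} implies \eqref{mom}, which in turn implies \eqref{left}. Set
\[
\lambda:=\frac{c\,\Gamma(2-\alpha)}{\alpha-1},\qquad \kappa:=\frac{\lambda^{-1/\alpha}}{\Gamma(1-1/\alpha)}.
\]
We prove the following three theorems, numbered as in \cite{HLZ}. The second is the main one.

\begin{theorem}\label{T1}
Under \eqref{bc}, \eqref{right} and \eqref{mom}, $D_n$ converges almost surely to a limit $D_\infty\in[0,\infty)$. Under \eqref{bc}, \eqref{right} and \eqref{llogl}, $\P^*(D_\infty>0)=1$.
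\end{theorem}

\begin{theorem}\label{T2}
Under \eqref{bc}, \eqref{right} and \eqref{mom}, and so in particular under \eqref{bc}--\eqref{llogl},
\[
n^{1/\alpha}W_n\longrightarrow\kappa D_\infty\qquad\text{in probability},
\]
with respect to both $\P$ and $\P^*$.
\end{theorem}

\begin{theorem}\label{T3}
Under \eqref{bc}, \eqref{right} and \eqref{llogl}, $\limsup_{n\to\infty}n^{1/\alpha}W_n=\infty$, $\P^*$-a.s.
\end{theorem}

\noindent{\bf Remark.} These statements differ in two further places from those of \cite{HLZ}, which we cite in its arXiv version. Let $\mu$ be the mean size of the strict descending ladder height of the associated random walk (Section 2).

(a) The constant printed in \cite{HLZ} is $\theta/\Gamma(1-1/\alpha)$, where $\theta=1/\mu$. It equals $\kappa$ only if $\mu=\lambda^{1/\alpha}$, and must otherwise be corrected. The reason is that the factor $\mu\lambda^{-1/\alpha}$ is missing from the first formula of \cite[Lemma 2.1]{HLZ}. This factor is not always $1$. Indeed, let each particle reproduce according to $\Theta$ with probability $p\in(0,1)$, and otherwise have a single child at its own position. This preserves the hypotheses and $\mu$, but multiplies $\lambda$ by $p$.

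(b) The convergence of $D_n$ is stated in \cite{HLZ} under \eqref{left} instead of \eqref{mom}, and we do not claim it in that generality. The proof given there uses $\mu<\infty$, which is equivalent to \eqref{mom} by Fact 2 below. The distinction disappears under \eqref{llogl}, so it does not affect the positivity of $D_\infty$ or Theorems \ref{T2} and \ref{T3}.

\medskip
The proofs in \cite{AS,HLZ} compute two moments of a ratio of truncated martingales under a spinal change of measure. The simplest earlier proof we know is that of Boutaud and Maillard \cite{BM1}, carried over in \cite{BM2} to a class of stable walks and normings wider than the one treated here. They condition on $\F_k$ and let $n\to\infty$ before $k\to\infty$, and we follow them in this. Their main work is a truncated first moment estimate for $W_n$. It uses the spinal decomposition, limit theorems for a spine conditioned to stay positive, a formula for the potential kernel and the $L\log L$ condition. A criterion based on conditional Laplace transforms then gives convergence in probability.

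We replace these steps by a comparison. After killing at a barrier, all but a small part of $n^{1/\alpha}W_n$ comes from particles above $\eps n^{1/\alpha}$. Their contribution is at most $1/\eps$ times the truncated derivative martingale, \emph{term by term}. That martingale is concentrated given $\F_k$, simply because it converges. Concentration passes from a sum of small independent nonnegative variables to any sum that it dominates termwise (Lemma \ref{dom}). It then remains only to compute a conditional mean.

The proof of Theorem \ref{T2} uses Section 2, Section 3 up to Lemma \ref{dom}, Part 1 of Section 4, and Sections 5 and 6. The other two results, positivity and Theorem \ref{T3}, both come from one truncation inequality, Lemma \ref{trunc}. No result of \cite{HLZ,BM1,BM2} is used.

\section{Stable random walk}

From now on \eqref{bc}, \eqref{right} and \eqref{mom} are in force. The letter $C$ denotes constants that depend only on the law of $\Theta$, and $x_i$ is the ancestor of $x$ in generation $i$.

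Let $(S_n)$ be the random walk with step law $\P(S_1\in\cdot)=\E\sum_{|x|=1}e^{-V(x)}\one_{\{V(x)\in\cdot\}}$. It is centred. It starts from $a$ under $\P_a$, and from $0$ under $\P$. Induction on $n$ gives the \emph{many-to-one formula}: for measurable $g\ge0$,
\[
\E\Big(\sum_{|x|=n}e^{-V(x)}g\big(V(x_0),\dots,V(x_n)\big)\Big)=\E\, g(S_0,\dots,S_n).
\]
Let $0=T_0<T_1<\cdots$ be the strict descending ladder epochs under $\P$, and put $H_k:=-S_{T_k}$ and $\mu:=\E H_1$. We quote three classical results.

\smallskip
\noindent{\bf Fact 1} (Skorokhod \cite{Sk}; Bertoin \cite[Theorem VII.1]{Be}). The process $(n^{-1/\alpha}S_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to the stable process $\xi$ with no negative jumps and $\E e^{-q\xi_t}=e^{\lambda tq^\alpha}$. The time $\sigma_a$ at which $\xi$ first passes below $-a$ satisfies $\E e^{-q\sigma_a}=\exp(-a(q/\lambda)^{1/\alpha})$.

\smallskip
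\noindent{\bf Fact 2} (Chow \cite{Chow}; see also \cite{Uc}). For a nondegenerate centred walk, $\mu<\infty$ if and only if
\[
\int_1^\infty\frac{y\,\P(S_1<-y)}{m_+(y)}\,dy<\infty,\qquad\text{where}\quad m_+(y):=\int_0^y\!\!\int_u^\infty\P(S_1>v)\,dv\,du.
\]
Under \eqref{right} we have $m_+(y)\asymp y^{2-\alpha}$, so this condition is exactly \eqref{mom}.

\smallskip
\noindent{\bf Fact 3} (Karamata; see \cite[Corollary 8.1.7]{BGT}). If $T\ge0$ and $1-\E e^{-qT}\sim bq^\gamma$ as $q\downarrow0$, with $b>0$ and $0<\gamma<1$, then $\P(T>n)\sim bn^{-\gamma}/\Gamma(1-\gamma)$.

\smallskip
For $a\ge0$ define
\[
\tau:=\inf\{n\ge0:S_n<0\},\qquad h(a):=a-\E_aS_\tau,\qquad R(a):=\sum_{k\ge0}\P(H_k\le a).
\]
Under $\P_a$, the pair $(\tau,a-S_\tau)$ has the law of $(T_N,H_N)$, where $N:=\min\{k:H_k>a\}$. So $h=\mu R$ by Wald's identity, and the elementary renewal theorem gives
\begin{equation}\label{h}
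a\le h(a)\le C(1+a),\qquad \lim_{a\to\infty}h(a)/a=1.
\end{equation}
By the Markov property, $h$ is harmonic for the killed walk:
\begin{equation}\label{harm}
\E_a\big(h(S_1);\tau>1\big)=\E_a(S_1-S_\tau;\tau>1)=\E_a(S_1-S_\tau)=h(a).
\end{equation}

The next lemma is known (see Bingham \cite{Bing}). We prove it in order to fix the constant.

\begin{lemma}\label{tail}
For every $a\ge0$, the sequence $n^{1/\alpha}\P_a(\tau>n)$ is bounded by $Ch(a)$ and converges to $\kappa h(a)$.
\end{lemma}

\begin{proof}
We have $\{T_k\le n\}=\{\min_{j\le n}S_j\le-H_k\}$ and $H_k/k\to\mu$ a.s. By Fact 1, $T_k/k^\alpha$ therefore converges in law to $\sigma_\mu$, whence $(\E e^{-T_1/k^\alpha})^k\to\exp(-\mu\lambda^{-1/\alpha})$. By monotonicity in $q$,
\[
1-\E e^{-qT_1}\sim\mu(q/\lambda)^{1/\alpha},\qquad q\downarrow0.
\]
Now write $1-e^{-qT_N}=\sum_{k\ge0}\one_{\{H_k\le a\}}(e^{-qT_k}-e^{-qT_{k+1}})$ and take expectations:
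\[
1-\E_ae^{-q\tau}=(1-\E e^{-qT_1})\sum_{k\ge0}\E(e^{-qT_k};H_k\le a).
\]
The last sum increases to $R(a)=h(a)/\mu$ as $q\downarrow0$. Fact 3 gives the limit. The bound follows from $(1-e^{-1})\P_a(\tau>n)\le1-\E_ae^{-\tau/n}$.
\end{proof}

The other estimates we need say that a walk near the barrier is soon killed. Let $G_a(dv):=\sum_{n\ge0}\P_a(S_n\in dv,\tau>n)$.

\begin{lemma}\label{low}
For $a,y\ge0$ and $\eps>0$,
\begin{gather}
\limsup_{n\to\infty}n^{1/\alpha}\P_a(\tau>n,\ S_n\le\eps n^{1/\alpha})\le Ch(a)\eps^\alpha,\label{small}\\
G_a[0,y]\le C(1+y)^\alpha,\qquad G_0[0,y]\le C(1+y)^{\alpha-1}.\label{green}
\end{gather}
\end{lemma}

\begin{proof}
Since $\P(S_m<-m^{1/\alpha})\to\P(\xi_1<-1)>0$, the Markov property at time $n$ shows that, for all $m$ at least some fixed $m_0\ge1$,
\[
\P_a(\tau>n,\ S_n\le m^{1/\alpha})\le C\,\P_a(n<\tau\le n+m).
\]
Take $m=\lceil\eps^\alpha n\rceil$. By Lemma \ref{tail}, the left side of \eqref{small} is at most $C\kappa h(a)(1-(1+\eps^\alpha)^{-1/\alpha})$, which proves \eqref{small}.

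Next take $m=m_0+\lceil y^\alpha\rceil$ and sum over $n$. This gives $G_a[0,y]\le C\E_a(\tau\wedge m)$. The expectation is at most $m$, and for $a=0$ it is at most $Cm^{1-1/\alpha}$ by Lemma \ref{tail}.
\end{proof}

\section{Truncated martingale and two inequalities}

Write $\E^k:=\E(\,\cdot\mid\F_k)$. As in \cite{BK04}, we kill particles below a level $-\beta\le0$. Put
\[
w^\beta(x):=e^{-V(x)}\one_{\{\min_{i\le|x|}V(x_i)\ge-\beta\}},\qquad d^\beta(x):=h(V(x)+\beta)\,w^\beta(x),
\]
with $d^\beta(x)=0$ for killed particles, and
\[
W_n^\beta:=\sum_{|x|=n}w^\beta(x),\qquad D_n^\beta:=\sum_{|x|=n}d^\beta(x).
\]
Let $|u|=k\le n$. By \eqref{harm} and the many-to-one formula, the descendants of $u$ contribute to $D_n^\beta$ an amount whose conditional mean given $\F_k$ is $d^\beta(u)$. Thus $(D_n^\beta)$ is a nonnegative martingale of mean $h(\beta)$. Call its limit $D_\infty^\beta$.

Let $\Omega_\beta:=\{\inf_xV(x)\ge-\beta\}$. Doob's inequality gives $\P(\Omega_\beta^c)\le\P(\sup_nW_n>e^\beta)\le e^{-\beta}$. On $\Omega_\beta$ we have $W_n=W_n^\beta$, and $\E W_n^\beta=\P_\beta(\tau>n)\to0$. So the limit of the nonnegative martingale $(W_n)$ is $0$, and almost surely
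\begin{equation}\label{min}
\inf_{|x|=n}V(x)\ge-\log W_n\longrightarrow\infty\qquad(\inf\emptyset:=\infty).
\end{equation}

Our first inequality combines symmetrization with the contraction principle. Both are standard; see Ledoux and Talagrand \cite[Chapters 4 and 6]{LT}.

\begin{lemma}\label{dom}
Let $(Y_i,Z_i)$ be countably many independent pairs with $0\le Y_i\le Z_i$ and $\sum_i\E Z_i<\infty$. Then
\[
\E\Big|\sum_i(Y_i-\E Y_i)\Big|\le4\,\E\Big|\sum_i(Z_i-\E Z_i)\Big|+2\Big(\sum_i(\E Z_i)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The series converge in $L^1$, so we may take the family finite. Let $(Y_i',Z_i')$ be an independent copy of it, and let $(\epsilon_i)$ be independent uniform signs, independent of both. By Jensen's inequality and symmetry,
\[
\E\Big|\sum(Y_i-\E Y_i)\Big|\le\E\Big|\sum\epsilon_i(Y_i-Y_i')\Big|\le2\,\E\Big|\sum\epsilon_iY_i\Big|\le2\,\E\Big|\sum\epsilon_iZ_i\Big|.
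\]
The last step holds because $(t_i)\mapsto\E|\sum\epsilon_it_i|$ is even and convex in each $t_i$, hence nondecreasing in each $|t_i|$. Finally, $\E|\sum\epsilon_i\E Z_i|\le(\sum(\E Z_i)^2)^{1/2}$, while Jensen's inequality and symmetry give
\[
\E\Big|\sum\epsilon_i(Z_i-\E Z_i)\Big|\le\E\Big|\sum(Z_i-Z_i')\Big|\le2\,\E\Big|\sum(Z_i-\E Z_i)\Big|.\qedhere
\]
\end{proof}

The second inequality is the truncation device from classical proofs of the Kesten--Stigum theorem; see Asmussen and Hering \cite{AH}. It is not needed for Theorem \ref{T2}.

\begin{lemma}\label{trunc}
For each particle $x$, let $Q_x\ge0$ be determined by $\F_{|x|}$ and the displacements of the children of $x$. Suppose $\E\sum_{|x|=n}Q_x<\infty$ for all $n$, and put
\[
M_n:=\sum_{|x|<n}(Q_x-\E^{|x|}Q_x),\qquad \eta(t):=\E\sum_xQ_x\Big(1\wedge\frac{Q_x}t\Big).
\]
Then $\E(|M_n|;A)\le\sqrt{t\eta(t)\P(A)}+2\eta(t)$ for all $n$, all $t>0$ and every event $A$. In particular, a family of such variables $M_n$ is uniformly integrable if $\eta(t)\to0$ as $t\to\infty$, uniformly over the family.
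\end{lemma}

\begin{proof}
Split $Q_x$ into $Q_x\one_{\{Q_x\le t\}}$ and $Q_x\one_{\{Q_x>t\}}$, and split $M_n=M_n'+M_n''$ accordingly. The terms of $M_n'$ are orthogonal: they are martingale differences across generations, and conditionally independent within a generation. Hence
\[
\E (M_n')^2\le\E\sum_xQ_x^2\one_{\{Q_x\le t\}}\le t\eta(t),\qquad \E|M_n''|\le2\,\E\sum_xQ_x\one_{\{Q_x>t\}}\le2\eta(t).
\]
Apply the Cauchy--Schwarz inequality to $\E(|M_n'|;A)$.
\end{proof}

When applying this lemma we write $(X_x,\widetilde X_x)$ for the copy of $(X,\widetilde X)$ built from the displacements of the children of $x$. We also let $\zeta$ be an independent standard exponential variable, so that
\begin{equation}\label{exp}
1\wedge e^{r}=\P(r+\zeta\ge0),\qquad r\in\mathbb R.
\end{equation}

\section{Proof of Theorem \ref{T1}}

\noindent{\bf Part 1: convergence.} By \eqref{h} and \eqref{min}, $\sum_{|x|=n}V(x)w^\beta(x)\to D_\infty^\beta$ a.s. On $\Omega_\beta$ this sum is $D_n$. Since $\P(\Omega_\beta)\to1$, $D_n$ converges a.s.\ to a finite limit $D_\infty$. All terms of $D_n$ are positive for large $n$, so almost surely
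\begin{equation}\label{DD}
D_\infty\ge D_\infty^\beta\ge0,\qquad\text{and}\qquad D_\infty=D_\infty^\beta\ \text{ on }\Omega_\beta.
\end{equation}

\noindent{\bf Part 2: positivity.} Assume \eqref{llogl}. Apply Lemma \ref{trunc} with $Q_x$ the sum of $d^0(y)$ over the children $y$ of $x$, so that $M_n=D_n^0-h(0)$. Let $L:=\log_+(X+\widetilde X)$, and define $L_x$ in the same way. If $w^0(x)=0$, then $Q_x=0$. Otherwise \eqref{h} gives, with $v=V(x)\ge0$,
\[
Q_x\le Ce^{-v}\big((1+v)X_x+\widetilde X_x\big)\le Ce^{L_x-v/2}.
\]
By the many-to-one formula, \eqref{exp} and \eqref{green},
\begin{align*}
\eta(1)&\le C\,\E\int\big((1+v)X+\widetilde X\big)(1\wedge e^{L-v/2})\,G_0(dv)\\
&\le C\,\E\Big(\big((1+L+\zeta)X+\widetilde X\big)\,G_0[0,2L+2\zeta]\Big)\\
&\le C\,\E\big(X(1+L)^\alpha+\widetilde X(1+L)^{\alpha-1}\big).
\end{align*}
This is finite (compare \cite[Lemma B.1]{Ai}). Indeed, let $(U,\gamma)$ be $(X,\alpha)$ or $(\widetilde X,\alpha-1)$. Considering separately $U\ge e^{L/2}$ and $U<e^{L/2}$, we get
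\[
UL^\gamma\le U(2\log_+U)^\gamma+e^{L/2}L^\gamma\le U(2\log_+U)^\gamma+C(1+X+\widetilde X).
\]
The right side is integrable by \eqref{llogl}.

Dominated convergence now gives $\eta(t)\to0$, so $(D_n^0)$ is uniformly integrable. Hence $\E D_\infty^0=h(0)=\mu>0$, and $p_0:=\P(D_\infty=0)<1$ by \eqref{DD}.

For $|u|=k$, let $D_\infty^{(u)}$ be the copy of $D_\infty$ defined by the subtree of $u$. Keep only the descendants of $u$ in $D_n$ and use \eqref{min}, together with the fact that the additive martingale of this subtree tends to $0$. We get $D_\infty\ge e^{-V(u)}D_\infty^{(u)}$. So $\P(D_\infty=0\mid\F_k)\le p_0$ whenever generation $k$ is nonempty. By L\'evy's zero--one law, $\one_{\{D_\infty=0\}}\le p_0<1$ a.s.\ on non-extinction. \qed

\section{Convergence in probability of $n^{1/\alpha}W_n^\beta$}

\begin{proposition}\label{main}
For every $\beta\ge0$, $n^{1/\alpha}W_n^\beta\to\kappa D_\infty^\beta$ in probability.
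\end{proposition}

\begin{proof}
Let $\|Y\|:=\E(|Y|\wedge1)$. This metrizes convergence in probability, and $\|Y\|\le\|\E^k|Y|\|\le\E|Y|$ by Jensen's inequality. Fix $\eps>0$ and write $n^{1/\alpha}W_n^\beta=A_n+B_n$, where
\[
A_n:=n^{1/\alpha}\sum_{|x|=n}w^\beta(x)\one_{\{V(x)+\beta>\eps n^{1/\alpha}\}}.
\]
For $k<n$,
\begin{equation}\label{split}
n^{1/\alpha}W_n^\beta=\E^k(n^{1/\alpha}W_n^\beta)+(B_n-\E^kB_n)+(A_n-\E^kA_n).
\end{equation}
We treat the three terms in turn.

\smallskip
\emph{The conditional mean.} By the many-to-one formula, Lemma \ref{tail} and dominated convergence, almost surely
\begin{equation}\label{one}
\E^k(n^{1/\alpha}W_n^\beta)=\sum_{|u|=k}w^\beta(u)\,n^{1/\alpha}\P_{V(u)+\beta}(\tau>n-k)\ \underset{n\to\infty}{\longrightarrow}\ \kappa D_k^\beta.
\end{equation}

\emph{The low particles.} By the many-to-one formula and \eqref{small},
\begin{equation}\label{two}
\limsup_{n\to\infty}\|B_n-\E^kB_n\|\le2\limsup_{n\to\infty}\E B_n\le Ch(\beta)\eps^\alpha.
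\end{equation}

\emph{The high particles.} For $|u|=k$, let $Y_u$ and $Z_u$ be the contributions of the descendants of $u$ to $\eps A_n$ and to $D_n^\beta$. Since $h(a)\ge a$, we have $0\le Y_u\le Z_u$. Given $\F_k$, these pairs are independent and $Z_u$ has mean $d^\beta(u)$. Lemma \ref{dom} yields
\begin{equation}\label{key}
\eps\,\E^k|A_n-\E^kA_n|\le4\,\E^k|D_n^\beta-D_k^\beta|+2\Big(D_k^\beta\sup_{|u|=k}d^\beta(u)\Big)^{1/2}.
\end{equation}
The last term tends to $0$ a.s.\ as $k\to\infty$, by \eqref{h} and \eqref{min}. For the other term, the martingale property gives $\E^k|D_n^\beta-D_k^\beta|=2\,\E^k(D_k^\beta-D_n^\beta)_+$. Also $(D_k^\beta-D_n^\beta)_+\le D_k^\beta$. So for every $t>0$,
\[
\big\|\E^k|D_n^\beta-D_k^\beta|\big\|\le\P(D_k^\beta>t)+2\,\E\big(t\wedge|D_n^\beta-D_k^\beta|\big).
\]
The probability is at most $h(\beta)/t$. The expectation tends to $0$ as $n,k\to\infty$, because $(D_n^\beta)$ converges a.s. Since $t$ is arbitrary, \eqref{key} gives
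\begin{equation}\label{three}
\lim_{k\to\infty}\limsup_{n\to\infty}\|A_n-\E^kA_n\|=0.
\end{equation}

Insert \eqref{one}, \eqref{two} and \eqref{three} into \eqref{split}, and let $n\to\infty$ and then $k\to\infty$. We obtain
\[
\limsup_{n\to\infty}\|n^{1/\alpha}W_n^\beta-\kappa D_\infty^\beta\|\le Ch(\beta)\eps^\alpha.
\]
Finally let $\eps\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

On $\Omega_\beta$ we have $W_n=W_n^\beta$ for all $n$, and $D_\infty=D_\infty^\beta$ by \eqref{DD}. Proposition \ref{main} therefore gives
\[
\limsup_{n\to\infty}\|n^{1/\alpha}W_n-\kappa D_\infty\|\le\P(\Omega_\beta^c)\le e^{-\beta}.
\]
Letting $\beta\to\infty$ proves convergence in $\P$-probability. Since $\P^*\ll\P$, it also holds in $\P^*$-probability. \qed

\medskip
\noindent{\bf Remark.} The argument applies unchanged when $\sigma^2<\infty$, with $\alpha=2$ and $\lambda=\sigma^2/2$. Fact 1 is then Donsker's theorem, $\mu$ is finite, and $\kappa=(2/\pi\sigma^2)^{1/2}$. This recovers Theorem B.

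\section{Proof of Theorem \ref{T3}}

By Theorem \ref{T2}, $W_n$ falls by a factor close to $2^{-1/\alpha}$ between times $n$ and $2n$. A martingale must make up for such a fall by sometimes being large.

Fix $K\ge1$ and let $A:=\{\sup_{n\ge1}n^{1/\alpha}W_n\le K\}$. It suffices to show that $\P^*(A)=0$. Define
\[
\rho_n:=2n\wedge\inf\{j\ge n:n^{1/\alpha}W_j>K\},\qquad \Delta_n:=n^{1/\alpha}(W_{\rho_n}-W_n).
\]

We claim that $(\Delta_n)_{n\ge1}$ is uniformly integrable. The variable $\Delta_n$ is the variable $M_{2n}$ of Lemma \ref{trunc} for
\[
Q_x:=n^{1/\alpha}e^{-V(x)}X_x\one_{\{n\le|x|<\rho_n\}}.
\]
Put $b:=\log(n^{1/\alpha}/K)$. If $n\le|x|<\rho_n$, then $n^{1/\alpha}W_n\le K$, $V(x_j)\ge b$ for $n\le j\le|x|$, and $Q_x=Ke^{-(V(x)-b)}X_x$. Apply the many-to-one formula to the subtrees rooted in generation $n$, and then use \eqref{exp} and \eqref{green}. With $\ell_t:=\log(KX/t)+\zeta$, this gives
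\[
\eta(t)\le K\sup_{a\ge0}\E\int X\Big(1\wedge\frac{KXe^{-v}}t\Big)G_a(dv)\le CK\,\E\big(X(1+\ell_t)^\alpha;\ \ell_t\ge0\big).
\]
The bound does not depend on $n$. It tends to $0$ as $t\to\infty$, by \eqref{llogl} and dominated convergence. The claim follows.

Since $\E^n\Delta_n=0$ and $\P(A\mid\F_n)\to\one_A$ a.s., uniform integrability gives
\[
\E(\Delta_n\one_A)=\E\big(\Delta_n(\one_A-\P(A\mid\F_n))\big)\longrightarrow0.
\]
On the other hand, $\rho_n=2n$ on $A$. By Theorem \ref{T2}, $\Delta_n\one_A\to(2^{-1/\alpha}-1)\kappa D_\infty\one_A$ in probability, and hence in $L^1$. Therefore $D_\infty=0$ a.s.\ on $A$, and $\P^*(A)=0$ by Theorem \ref{T1}. \qed

\end{document}
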